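\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kl}[2]{\mathrm{KL}(#1\,\|\,#2)}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Mo}{M_{\mathrm{o}}}

\title{Exact Selective Inference with Inexact Transport Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flow-based selective inference replaces the distribution of a statistic given selection by a learned approximation. Liu and Panigrahi (2025) showed that a Kullback--Leibler error of $\ep$ inflates the selective Type~I error by at most $\sqrt{\ep/2}$. We remove this inflation and determine the price of doing so. Given any flow and $N\ge1$ further runs of the selection algorithm, we construct a test whose selective level is exactly $\alpha$. When selection is determined by the statistic, this test disagrees with the ideal selective test with null probability at most a constant times
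\[
\min\Big\{\alpha,\ \min\big(\ep,\sqrt{\alpha\ep/N}\big)+\frac{\ep}{\log(2+N)}\Big\},
\]
which is $O(\ep)$ after a single run. No procedure has a better rate, for any $\alpha\le1/2$, $\ep$ and $N$. The same test is minimax rate-optimal among exact tests under randomized selection. For one-parameter exponential families, one batch of runs gives an interval with exact coverage at every parameter value, whose accuracy is controlled by the average Kullback--Leibler error minimized in training.
\end{abstract}

\section{Introduction}

When the same data suggest a hypothesis and are used to test it, the test must account for how the hypothesis was chosen. Data-carving does this by conditioning on the outcome of selection \citep{fithian,lee}. For procedures such as cross-validation, the conditional distribution has no usable formula, and the only way to learn about it is to rerun the procedure.

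\citet{lp} proposed to learn a transport map $\hat\tau$ from the pre-selection distribution $P$ of a statistic $T$ to its conditional distribution $P^*$, and to apply a classical level-$\alpha$ test $\phi$ to $\hat\tau^{-1}(T)$. Their main guarantee is
\begin{equation}\label{eq:lp}
\kl{P^*}{\hat\tau\#P}\le\ep\quad\Longrightarrow\quad \E_{P^*}\big[\phi(\hat\tau^{-1}(T))\big]\le\alpha+\sqrt{\ep/2}.
\end{equation}
If the hypothesis holds at every parameter value, their confidence sets have coverage at least $1-\alpha-\sqrt{\ep/2}$. In practice $\ep$ is unknown, and $\ep=0.005$ already doubles the bound at $\alpha=0.05$. Moreover, training targets only an average of the divergence over parameter values.

Monte Carlo calibration can restore validity, but it spends further runs of the selection algorithm and its noise costs power. We ask how closely a test can follow the ideal one, given a flow and $N$ further runs, if it must be exact however poor the flow is. The key observation is that, for a large family of exact tests, the probability of disagreeing with the ideal test \emph{equals} the mean absolute error of a quadrature rule. We use the flow to design that rule.

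Our contributions are as follows.
\begin{enumerate}[label=(\roman*)]
\item We replace $\alpha+\sqrt{\ep/2}$ by exactly $\alpha$, with no assumption on the accuracy of the flow and as little as one run (Theorems~\ref{thm:swap} and~\ref{thm:main}). Our main result, Theorem~\ref{thm:main}, bounds the disagreement with the ideal test for deterministic and randomized selection, in any dimension.
\item We prove a matching lower bound over the whole range of parameters, allowing the runs to be chosen adaptively (Theorem~\ref{thm:lower}).
\item We give exact confidence intervals from one batch of runs, with an accuracy bound at each parameter value under an average divergence assumption (Theorem~\ref{thm:ci}).
\end{enumerate}

Section~\ref{sec:setup} sets up the problem and reviews earlier work. Section~\ref{sec:method} constructs the tests and intervals, and Section~\ref{sec:lower} proves optimality. Section~\ref{sec:ext} gives extensions and Section~\ref{sec:conc} concludes.

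\section{Flow-based data-carving: framework and review}\label{sec:setup}

\subsection{Framework}

\paragraph{Selection and the flow}
An algorithm $\widehat M(D,W)$, applied to data $D$ and independent randomization $W$, has selected the model $\Mo$. Under the null hypothesis, the statistic $T\in\mathbb R^d$ has a known pre-selection law $P$ with density $p$, possibly after conditioning to remove nuisance parameters. Its law $P^*$ given selection has density
\[
p^*=sp/\kappa,\qquad s(t)=\Pr(\widehat M=\Mo\mid T=t),\qquad \kappa=\int sp>0 .
\]
We also write $P^*$ and $\E^*$ for probabilities and expectations given selection that involve auxiliary simulations.

The flow $\hat\tau$ is an invertible map, and $Q=\hat\tau\#P$ has density $q$. As in \eqref{eq:lp}, the flow is treated as fixed, so it must be trained independently of $T$. We assume that $P$ and $Q$ have the same null sets, which is automatic if $p>0$ and $\hat\tau$ is a diffeomorphism. Put
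\[
\ell=p/q,\qquad a=\ell/\kappa,\qquad \rho=sa=p^*/q .
\]
Of these three functions, only $\ell$ is known.

\paragraph{Calls to the selection algorithm}
A \emph{call at $t$} simulates $D$ given $T=t$, draws a fresh $W$, and reports whether $\Mo$ is selected. It therefore returns an independent Bernoulli$(s(t))$ variable. A \emph{test with $N$ calls} knows $P$ and $Q$, observes $T$, makes at most $N$ calls at adaptively and randomly chosen points, and outputs $\psi\in\{0,1\}$. It is \emph{valid} if $\E^*\psi\le\alpha$ for every measurable $s$ with values in $[0,1]$ and $\kappa>0$. It is \emph{exact} if equality always holds.

\paragraph{The ideal test and the risk}
Fix a real statistic $V(T)$ whose law under $P$ has no atoms, small values being evidence against the null. Examples are the $p$-value produced by the flow, or $\pm T$ when $d=1$. The \emph{ideal test} is $\phi^*=\one\{V\le c\}$, where $c$ solves $P^*(V\le c)=\alpha$. When $V=\pm T$, this is the one-sided test that an exact increasing transport map would give. The \emph{risk} of $\psi$ is
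\[
\cR(\psi,s)=P^*(\psi\ne\phi^*(T)),
\]
an averaged form of the resampling risk of \citet{gandy}.

The risk controls power. If $T\sim P_1^*$ under an alternative with the same $s$, the powers of $\psi$ and $\phi^*$ differ by at most $b\,\cR+P_1^*(dP_1^*/dP^*>b)$ for every $b>0$. Conversely, an exact test loses power exactly $\cR/(2\alpha)$ against the alternative $P^*(\cdot\mid\phi^*=1)$.

We bound the risk over the classes
\[
\cS(\ep,\nu)=\Big\{s:\ \kl{P^*}{Q}\le\ep,\quad \E^*\Big[\frac{1-s(T)}{s(T)}\Big]\le\nu\Big\}.
\]
The first condition is the hypothesis of \eqref{eq:lp}. The second measures the randomness of selection, and always holds with $\nu=1/\kappa-1$. It holds with $\nu=0$ when selection is determined by $T$, as in a linear model after conditioning on the residuals and on $W$.

Throughout, $\lesssim$ and $\gtrsim$ hide universal constants.

\subsection{A first example and related work}

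The square root in \eqref{eq:lp} cannot be removed by a better analysis. Take $s\equiv1$ and a rejection region with $Q$-probability $\alpha$ and $P$-probability $\alpha+\delta$, with $\ell$ constant on the region and on its complement. The level is $\alpha+\delta$, while the divergence is at most $\delta^2/(\alpha(1-\alpha))$. Nor can a useful valid test do without calls: taking $s$ to be an indicator shows that it would reject with probability at most $\alpha$ at almost every $t$.

One call changes this. Suppose that selection is the event $T\in S$, and that a set $\widehat S\supset S$ has been learned. Take $\widehat S$ as the sample space and $Q=P(\cdot\mid\widehat S)$, so that $\ep=-\log Q(S)$. Draw $T'\sim Q$ and make a call there. Report $T$ if $T'\in S$, and report $T'$ otherwise. The reported point has law exactly $Q$, and it differs from $T$ with probability $1-e^{-\ep}\le\ep$, however rare selection is.

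The closest earlier work is that of \citet{harrison}. Extending the Monte Carlo test of \citet{barnard}, he showed that importance-sampling $p$-values become valid once the weight of the observed point is included, and that one sample then yields a confidence set. \citet{besag} obtained valid $p$-values from Markov chains. Finite-sample validity by itself is therefore known, and the exactness part of Lemma~\ref{lem:design} is Harrison's argument combined with the multiple importance sampling weights of \citet{veach}. Theorem~\ref{thm:swap} applies the replica-exchange move \citep{geyer}, which \citet{inv} used with flows for sampling, in pseudo-marginal form \citep{andrieu}. To our knowledge, the minimax risk and the design attaining it are new. Remark~\ref{rmk:iid} quantifies the gain over independent importance sampling.

In selective inference, \citet{markovic} and \citet{lmt} estimate $s$ from reruns. \citet{heliu} bound the Monte Carlo variance of a pseudo-marginal sampler for $P^*$. \citet{gunsilius} stratify reruns by a $p$-value and prove asymptotic validity. The logarithm in our rate reflects the exponential dependence of importance sampling on the divergence, established by \citet{cd}; see \citet{block} for sharp results on normalizing constants.

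\section{Exact data-carving using inexact transport maps}\label{sec:method}

We begin by making the pullback itself exact. Fix $m\ge1$ and draw $T'\sim Q$. Let $K'$ be the number of successes in $m$ calls at $T'$, and let $K$ be one plus the number of successes in $m-1$ calls at $T$. Set
\[
\widetilde T=T\ \text{ with probability }\ \min\Big\{1,\frac{K'\ell(T')}{K\ell(T)}\Big\},\qquad \widetilde T=T'\ \text{ otherwise}.
\]
For $m=1$ this uses a single call.

\begin{thm}[Exact pullback]\label{thm:swap}
For every $s$, the law of $\hat\tau^{-1}(\widetilde T)$ given selection is exactly $P$. If $s\in\cS(\ep,\nu)$, then $P^*(\widetilde T\ne T)\le\sqrt{2\ep}+\sqrt{\nu/m}$.
\end{thm}
\begin{proof}
Let $\widetilde Q$ be the law of $(T',K')$. Since $\binom{m-1}{k-1}=\frac km\binom mk$, the pair $(T,K)$ has density $\tilde\rho(t,k)=ka(t)/m$ with respect to $\widetilde Q$. The retained pair therefore has $\widetilde Q$-density
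\[
x\mapsto\int\min\{\tilde\rho(x),\tilde\rho(x')\}\,\widetilde Q(dx')+\int(\tilde\rho(x')-\tilde\rho(x))_+\,\widetilde Q(dx')=\int\tilde\rho\,d\widetilde Q=1 .
\]
Hence $\widetilde T\sim Q$. Integrating the second term over $x$ gives
\[
P^*(\widetilde T\ne T)\le\E_{\widetilde Q}|\tilde\rho-1|\le\E_Q|\rho-1|+\E_Q\big[a\sqrt{s(1-s)/m}\big].
\]
Apply Pinsker's inequality to the first term, and Jensen's inequality to the second, which equals $\E^*\sqrt{(1-s)/(ms)}$.
\end{proof}

Applied to $\widetilde T$, the tests of \citet{lp} thus keep their pre-selection level for every flow, and inverting them gives coverage at least $1-\alpha$. They still follow the flow's critical value, which may be wrong. We now use the calls to approach the ideal test.

\subsection{Hypothesis tests}\label{sec:tests}

A \emph{design} is a list of probability densities $\mu_0,\dots,\mu_N$, absolutely continuous with respect to $P$, whose sum $\mu$ is positive $P$-almost everywhere. It defines a test as follows.
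\begin{enumerate}
\item Draw $J=j$ with probability $\mu_j(T)/\mu(T)$, and set $T_J=T$ and $Z_J=1$.
\item Independently for each $j\ne J$, draw $T_j\sim\mu_j$ and let $Z_j$ be the result of a call at $T_j$.
\item With $w_j=Z_jp(T_j)/\mu(T_j)$ and an independent $\xi\sim\mathrm{Unif}(0,1)$, set
\begin{equation}\label{eq:pval}
\hat u=\frac{\sum_jw_j\one\{V(T_j)<V(T)\}+\xi w_J}{\sum_jw_j},\qquad \psi=\one\{\hat u\le\alpha\}.
\end{equation}
\end{enumerate}
Let $\E^\circ$ denote expectation when all the pairs $(T_j,Z_j)$ are drawn independently as in Step~2.

\begin{lemma}\label{lem:design}
For every design and every $s$, the variable $\hat u$ is uniform on $(0,1)$ given selection. For every $\alpha\in(0,1)$,
\begin{equation}\label{eq:identity}
\cR(\psi,s)=\E^\circ\Big|\frac1\kappa\sum_jw_j\big(\phi^*(T_j)-\alpha\big)\Big|,
\end{equation}
and the sum has mean zero under $\E^\circ$.
\end{lemma}
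\begin{proof}
The density of $(J,T)$ at $(j,t)$ is $\mu_j(t)s(t)\cdot p(t)/(\kappa\mu(t))$. So, on $\{J=j\}$, the array $(T_i,Z_i)_i$ has density $w_j/\kappa$ with respect to the independent law. Put $w_+=\sum_iw_i$. The array has marginal density $w_+/\kappa$, and given the array, $J=j$ with probability $w_j/w_+$.

The values $V(T_j)$ are almost surely distinct. Divide $(0,1)$ into intervals of lengths $w_j/w_+$, in increasing order of $V(T_j)$. Then $\hat u$ is a uniform point of the $J$th interval, so it is uniform on $(0,1)$ given the array. Moreover, almost surely, $\phi^*(T)=1$ exactly when $\hat u\le\sum_jw_j\phi^*(T_j)/w_+$. The conditional probability of disagreement is therefore $|\sum_jw_j(\phi^*(T_j)-\alpha)|/w_+$. Multiplying by $w_+/\kappa$ gives \eqref{eq:identity}. The mean is $\int p^*(\phi^*-\alpha)=0$.
\end{proof}

\begin{rmk}[Independent importance sampling]\label{rmk:iid}
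The design $\mu_j=q$ gives the randomized form of the self-normalized $p$-value of \citet{harrison}. Even when $s\equiv1$ and $Q=P$, its risk is $\gtrsim\min(\alpha,\sqrt{\alpha/N})$ for $\alpha\le1/2$, by \eqref{eq:identity} and Appendix~\ref{app}. For $\ep\ll\alpha$, it thus needs at least of order $\alpha/\ep^2$ calls to guarantee risk $O(\ep)$ on $\cS(\ep,0)$. The design below needs one.
\end{rmk}

\paragraph{The design}
Our design has three ingredients. None of them uses $\ep$, $\nu$ or any call.

\emph{Flattening.} Under deterministic selection $p^*$ is proportional to $p$ on its support, so moderate fluctuations of $\ell$ there are errors of the flow. To remove them, let $\ell_0$ be a median of $\ell$ under $Q$, and put $G=\{\ell_0/8\le\ell\le8\ell_0\}$. Let $H$ be the law with density
\[
h\ \propto\ (p/\ell_0)\one_G+q\one_{G^c}.
\]
Then $1/64\le h/q\le64$. The function $U(t)=H(V\le V(t))$ is uniform under $H$.

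\emph{Strata.} Let $n=\lceil N/2\rceil$. Cut $(0,1)$ into $n$ intervals of equal mass under $\{1+\alpha/(\alpha+u)^2\}\,du$, and cut once more at $\alpha$. For each resulting interval $I_j$, include the density $\mu_j=h\one\{U\in I_j\}/|I_j|$.

\emph{Tail calls.} These search for mass that the flow has missed. Let $Y(t)=Q(\ell\ge\ell(t))$ and $F=\{\ell>8\ell_0,\ Y\le\alpha\}$. If $Q(F)>0$, include $\lfloor N/2\rfloor$ copies of the density proportional to $qY^{-1/2}\one_F$. Since $Q(Y\le y)\le y$, its normalizing constant is at most $2\sqrt\alpha$.

There are at most $N+1$ densities, so the resulting test $\hat\psi$ makes at most $N$ calls. With $\sigma=\ep+\nu$, define
\begin{equation}\label{eq:rate}
r(\alpha,\ep,\nu,N)=\min\Big\{\alpha,\ \min\Big(\sigma,\sqrt{\frac{\alpha\sigma}N}\Big)+\frac{\ep}{\log(2+N\ep/\sigma)}\Big\},
\end{equation}
where $0/0=0$.

\begin{thm}[Exact level and risk bound]\label{thm:main}
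For every flow, $\alpha\in(0,1/2]$ and $N\ge1$, the test $\hat\psi$ is exact. There is a universal constant $C$ such that
\[
\cR(\hat\psi,s)\le C\,r(\alpha,\ep,\nu,N)\qquad\text{for all }\ep,\nu\ge0\text{ and }s\in\cS(\ep,\nu).
\]
\end{thm}
\begin{proof}
Exactness follows from Lemma~\ref{lem:design}. Write $r$ for \eqref{eq:rate} and $\lambda=N\ep/\sigma\le N$. Let $c_0\in(0,1)$ be a universal constant, small enough for Steps 3 and 4.

\emph{Step 1: general estimates.} The divergence equals $\E_Q[\rho\log\rho-\rho+1]$. The integrand is nonnegative, is $\gtrsim1$ for $\rho<1/2$, and is $\gtrsim\rho\log\rho$ for $\rho>2$. Hence, for $L\ge2$ and any set $E$,
\begin{equation}\label{eq:kl}
(P^*+Q)(\rho\notin[\tfrac12,2])\lesssim\ep,\qquad P^*(\rho>L)\lesssim\frac\ep{\log L},\qquad Q(E)\lesssim P^*(E)+\ep .
\end{equation}
Almost everywhere $\phi^*=\one\{U\le u^*\}$, where $u^*=H(\phi^*=1)\lesssim\alpha+\ep$ by \eqref{eq:kl}.

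Both tests have level $\alpha$, so $\cR\le2\alpha$ and there is nothing to prove when $r\gtrsim\alpha$. We may therefore assume $\ep\le\alpha\log(2+\lambda)$. Then $\alpha+\max(\alpha,u^*)\le n\alpha/4$ for all $N\ge N_0$, where $N_0\ge2$ is universal. We may also assume that $N\ge N_0$ or $\sigma\le c_0\alpha$, since otherwise $r\gtrsim\alpha$.

The measure defining the strata has mass at most $2$. So an interval $I_j$ with endpoints $x<y$ satisfies
\[
y-x\le\frac2n,\qquad y-x\le\frac{2(\alpha+x)(\alpha+y)}{n\alpha}.
\]
If $\alpha+x\le n\alpha/4$, the second inequality gives $\alpha+y\le2(\alpha+x)$, and then $y-x\le4(\alpha+x)^2/(n\alpha)$. Let $I(t)$ be the interval containing $U(t)$, and put $\beta=(\alpha+\ep)^2/\alpha$. For $N\ge N_0$ we obtain, almost everywhere,
\begin{equation}\label{eq:width}
|I|\lesssim\beta/N\ \text{ on }\{U\le\max(\alpha,u^*)\},\qquad (\phi^*-\alpha)^2|I|\lesssim(\beta\phi^*+\alpha^2)/N .
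\end{equation}

For a set $E$, let $S(E)=\kappa^{-1}\sum_j\one_E(T_j)w_j(\phi^*(T_j)-\alpha)$ and $\Delta(E)=\E^\circ|S(E)-\E^\circ S(E)|$. By Lemma~\ref{lem:design}, the risk is at most the sum of $\Delta$ over any finite partition of the space. The triangle inequality and independence give, respectively,
\begin{equation}\label{eq:two}
\Delta(E)\le2P^*(E),\qquad \Delta(E)^2\le\E^*\big[\one_E\,a\,(\phi^*-\alpha)^2q/\mu\big].
\end{equation}
Now $q/\mu\le64|I|$, $a=\rho/s$, and $\E^*[\one_{E'}/s]\le P^*(E')+\nu$ for every set $E'$. Apply the last bound with $E'=E\cap\{\phi^*=1\}$ and with $E'=E$. Together with \eqref{eq:width}, this shows that
\begin{equation}\label{eq:var}
\Delta(E)^2\lesssim\frac{L\beta}N\big(\min\{\alpha,P^*(E)\}+\nu\big)\qquad\text{if }E\subset\{\rho\le L\}\text{ and }N\ge N_0 .
\end{equation}

\emph{Step 2: the case $\ep>c_0\alpha$.} Here $N\ge N_0$. If $\lambda<1$ then $r\gtrsim\alpha$, so let $\lambda\ge1$. We have $\alpha+\nu\lesssim\sigma$ and $\beta\lesssim\ep^2/\alpha\le\ep\log(2+\lambda)$. Split the space at $\rho=L:=2+\lambda^{1/4}$. By \eqref{eq:kl}, \eqref{eq:two} and \eqref{eq:var},
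\[
\cR\lesssim\frac\ep{\log L}+\ep\sqrt{\frac{L\log(2+\lambda)}\lambda}\lesssim\frac\ep{\log(2+\lambda)}.
\]
From now on $\ep\le c_0\alpha$, so that $\beta\le4\alpha$.

\emph{Step 3: the set $\{\rho>2\}$.} We show that
\begin{equation}\label{eq:step3}
\Delta(\{\rho>2\})\lesssim\min\big(\ep,\sqrt{\alpha\sigma/N}\big)+\ep/\log(2+\lambda).
\end{equation}
The left side is $\lesssim\ep$ by \eqref{eq:kl} and \eqref{eq:two}. This suffices if $\ep=0$ or $N<N_0$. It also suffices if $\lambda\le\alpha/\ep$, because then $\ep\le\sqrt{\alpha\sigma/N}$. In the remaining case, put $L=2+\lambda^{1/4}$ and $A=32\sigma/\ep$, and partition $\{\rho>2\}$ into
\[
E_1=\{\rho>L\},\qquad E_2=\{2<\rho\le L,\ a\le A\},\qquad E_3=\{2<\rho\le L,\ a>A\}.
\]
We have $\Delta(E_1)\lesssim\ep/\log(2+\lambda)$ and $\Delta(E_2)\lesssim\ep$. By \eqref{eq:width} and \eqref{eq:two}, also $\Delta(E_2)^2\lesssim A\ep\alpha/N\lesssim\alpha\sigma/N$.

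The tail calls handle $E_3$. On $\{a>A/8,\ \frac12\le\rho\le2\}$ we have $0<s\le1/2$, so $a(1-s)\ge2\sigma/\ep$. Since $\E_Q[a(1-s)\one\{s>0\}]\le\nu$, this set has $Q$-probability at most $\ep/2$. With \eqref{eq:kl} we get $Q(a>A/8)\lesssim\ep$, and so $Q(a>A/8)<\alpha\le1/2$ if $c_0$ is small. It follows that the median $\ell_0/\kappa$ of $a$ is at most $A/8$. On $E_3$ we thus have $\ell>8\ell_0$ and $Y\le Q(a>A/8)$. Hence $E_3\subset F$, and $\mu/q\gtrsim N/\sqrt{\alpha\ep}$ on $E_3$. By \eqref{eq:two} and $\alpha/\ep<\lambda$,
\[
\Delta(E_3)^2\lesssim\frac{\sqrt{\alpha\ep}}N\,L\,(P^*(E_3)+\nu)\lesssim\ep^2\,\frac{L\sqrt{\alpha/\ep}}\lambda\lesssim\ep^2\lambda^{-1/4}.
\]
As $\lambda>1$, this proves \eqref{eq:step3}.

\emph{Step 4: the set $\{\rho\le2\}$.} It remains to show that $\Delta(\{\rho\le2\})\lesssim\min(\sigma,\sqrt{\alpha\sigma/N})$. If $\sigma>c_0\alpha$, this follows from \eqref{eq:var}. So let $\sigma\le c_0\alpha$. It is enough to prove the bound $\sigma$ for all $N$, and the bound $\sqrt{\alpha\sigma/N}$ for $N\ge N_0$.

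Let $G_0=\{\frac12\le\rho\le2,\ s\ge\frac12\}$. Since $P^*(s<1/2)\le\nu$, the complement of $G_0$ has probability $\lesssim\sigma$ under $P^*$, $Q$ and $H$. Thus \eqref{eq:two} and \eqref{eq:var} give both bounds for $\{\rho\le2\}\setminus G_0$.

On $G_0$ we have $a\in[1/2,4]$. For small $c_0$ we have $Q(G_0)>1/2$, so $\ell_0/\kappa\in[1/2,4]$ and $G_0\subset G$. Therefore $p/\kappa=\gamma h$ on $G_0$ for a constant $\gamma$, and $\mu=h/|I|$ there. Since $\E_Q[(1-s)\one_{G_0}]\le2\nu$,
\begin{equation}\label{eq:miss}
\E_H[1-s\one_{G_0}]\lesssim\sigma .
\end{equation}
From $P^*(G_0)=\gamma\E_H[s\one_{G_0}]$ we get $|\gamma-1|\lesssim\sigma$, again for small $c_0$. From $\alpha=\gamma\E_H[s\one_{G_0}\phi^*]+O(\sigma)$ we then get $|u^*-\alpha|\lesssim\sigma$.

Let $\phi^0=\one\{U\le\alpha\}$. Because $\alpha$ is a cut point, the sum $\sum_j|I_j|(\phi^0(T_j)-\alpha)$ over the strata vanishes almost surely. Subtracting $\gamma$ times this sum gives $S(G_0)=\gamma\sum_j|I_j|e_j$, where
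\[
e_j=(\phi^*-\phi^0)(T_j)-\big(1-Z_j\one_{G_0}(T_j)\big)\big(\phi^*(T_j)-\alpha\big).
\]
By \eqref{eq:miss}, $\sum_j|I_j|\,\E^\circ|e_j|\le|u^*-\alpha|+\E_H[1-s\one_{G_0}]\lesssim\sigma$, so $\Delta(G_0)\lesssim\sigma$. For $N\ge N_0$, independence and \eqref{eq:width} give
\[
\Delta(G_0)^2\lesssim\E_H\big[|I|(\phi^*-\phi^0)^2\big]+\E_H\big[|I|(\phi^*-\alpha)^2(1-s\one_{G_0})\big]\lesssim\alpha\sigma/N .\qedhere
\]
\end{proof}

\subsection{Confidence sets}

Inverting $\hat\psi$ gives a confidence set with selective coverage exactly $1-\alpha$, but takes $N$ calls for each parameter value tested. For a scalar parameter, one batch is enough.

Let $p_\theta(t)\propto e^{\theta t}p_0(t)$ on $\mathbb R$, with $\theta$ in an interval $\Theta$, and suppose that $T$ is sufficient, so that $s$ does not depend on $\theta$. Let $Q_\theta$ be the laws given by a conditional flow, and let $\Pi$ be a fixed distribution on $\Theta$. Put $\bar Q=\int Q_\theta\,d\Pi$. Cut the line into $N+1$ intervals of equal $\bar Q$-probability, and use the conditional laws of $\bar Q$ on these intervals as the design. Steps 1 and 2 do not involve $\theta$. Let $\hat u_\theta$ be \eqref{eq:pval} with $p=p_\theta$, $V(t)=t$ and a common $\xi$. With $F^*_\theta$ the distribution function of $P^*_\theta$, define
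\[
\widehat{\mathcal C}=\{\theta:\tfrac\alpha2<\hat u_\theta\le1-\tfrac\alpha2\},\qquad
\mathcal C^*=\{\theta:\tfrac\alpha2<F^*_\theta(T)\le1-\tfrac\alpha2\}.
\]
Finally, with $\kappa_\theta=\int sp_\theta$, let
\[
g_\theta=\frac{p_\theta/\kappa_\theta}{\int(p_{\theta'}/\kappa_{\theta'})\,\Pi(d\theta')},\qquad\Gamma_\theta=\sup_tg_\theta(t),
\]
where the common factor $p_0$ is cancelled. The constant $\Gamma_\theta$ does not depend on the flow, and is finite whenever $\Pi$ has mass on both sides of $\theta$.

\begin{thm}[Exact coverage from one batch]\label{thm:ci}
The set $\widehat{\mathcal C}$ is an interval, possibly empty or unbounded, and $P^*_\theta(\theta\in\widehat{\mathcal C})=1-\alpha$ for every $\theta$, every $s$ and every flow. Suppose that
\[
\int\kl{P^*_\theta}{Q_\theta}\,d\Pi\le\ep,\qquad\int\E^*_\theta\Big[\frac{1-s}s\Big]d\Pi\le\nu,
\]
and put $\sigma=\ep+\nu$. Then, for every $\theta$,
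\[
P^*_\theta\big(\theta\in\widehat{\mathcal C}\,\triangle\,\mathcal C^*\big)\lesssim\Gamma_\theta\Big\{\frac1N+\sqrt{\frac\sigma N}+\frac\ep{\log(2+N\ep^2/\sigma)}\Big\}.
\]
\end{thm}
\begin{proof}
Coverage follows from Lemma~\ref{lem:design}. The quantity $\hat u_\theta$ is the mean of a nonincreasing function of $t$ under an exponential family supported on the $T_j$. It is therefore nonincreasing in $\theta$, and $\widehat{\mathcal C}$ is an interval.

Let $\bar P=\int P^*_\theta\,d\Pi$, $\bar a=\int(p_\theta/\kappa_\theta)\,d\Pi/\bar q$ and $\bar\rho=s\bar a=d\bar P/d\bar Q$, with $0\cdot\infty=0$. By convexity, $\kl{\bar P}{\bar Q}\le\ep$. Fix $\alpha'\in\{\alpha/2,1-\alpha/2\}$ and put $f=g_\theta(\one\{F^*_\theta\le\alpha'\}-\alpha')$. The function $1/g_\theta$ is a mixture of exponentials and hence convex. So $g_\theta$ is unimodal, $|f|\le\Gamma_\theta$, and $f$ has total variation at most $3\Gamma_\theta$.

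By Lemma~\ref{lem:design}, the probability of disagreement at level $\alpha'$ is the mean absolute deviation of $(N+1)^{-1}\sum_jZ_j\bar a(T_j)f(T_j)$. For $L\ge2$, write
\[
Z\bar a=1+Z\bar a\one\{\bar\rho>L\}+\big(Z\bar a\one\{\bar\rho\le L\}-1\big).
\]
The first term contributes at most $3\Gamma_\theta/(N+1)$, since each interval contains one point. The second contributes at most $2\Gamma_\theta\bar P(\bar\rho>L)\lesssim\Gamma_\theta\ep/\log L$. Under $\bar Q$, the third has second moment
\[
\E_{\bar Q}\big[(\bar\rho\one\{\bar\rho\le L\}-1)^2\big]+\E_{\bar P}\Big[\bar\rho\one\{\bar\rho\le L\}\frac{1-s}s\Big]\lesssim L\sigma,
\]
because $(x\one\{x\le L\}-1)^2\lesssim L(x\log x-x+1)$. It therefore contributes $\lesssim\Gamma_\theta\sqrt{L\sigma/N}$. Take $L=2+\sqrt{N\ep^2/\sigma}$ and add over the two values of $\alpha'$.
\end{proof}

\section{Optimality of the correction}\label{sec:lower}

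We now show that each term in \eqref{eq:rate} is necessary.

\begin{thm}[Lower bound]\label{thm:lower}
There is a universal $c>0$ with the following property. For all $\alpha\in(0,1/2]$, $\ep,\nu\ge0$ and $N\ge1$, there are laws $P,Q$ on an interval such that, with $V(t)=t$, every test $\psi$ with $N$ calls satisfies the statements below. Write $\cR_{\max}=\sup_{s\in\cS(\ep,\nu)}\cR(\psi,s)$ and $r=r(\alpha,\ep,\nu,N)$.
\begin{enumerate}[label=(\alph*)]
\item If $\psi$ is exact, then $\cR_{\max}\ge cr$.
\item If $\nu\le N\ep$, then $\cR_{\max}\ge cr$, whether or not $\psi$ is valid.
\item If $\psi$ is valid and satisfies the risk bound of Theorem~\ref{thm:main} on every class, with a constant $K\ge1$ in place of $C$, then $\cR_{\max}\ge cr/\log(eK)$.
\end{enumerate}
\end{thm}

By (a), $r$ is the minimax rate for exact tests. By (b), exactness costs only a constant factor under deterministic selection. By (c), a conservative test that keeps the guarantee of Theorem~\ref{thm:main} cannot improve its order anywhere.

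\begin{proof}
Let $\lambda=N\ep/\sigma$. We have $r\le r_1+r_2+r_3$, where
\[
r_1=\min\Big\{\alpha,\frac\ep{\log(2+\lambda)}\Big\},\quad r_2=\min\Big\{\alpha,\ep,\sqrt{\frac{\alpha\ep}N}\Big\},\quad r_3=\min\Big\{\alpha,\nu,\sqrt{\frac{\alpha\nu}N}\Big\}.
\]
We give a construction for each nonzero term and use the one for the largest. In each, $P$ is uniform and $Q$ is its image under an increasing piecewise linear map. The first two apply to every test.

\emph{Hidden mass.} Put
\[
m=\min\Big\{\alpha,\frac\ep{8\log(2+\lambda)}\Big\},\qquad y=\frac m{m+\nu},\qquad k=\lceil2Ny\rceil .
\]
Since $m\le\ep$, we have $k\le2\lambda+1\le(2+\lambda)^2$. The space is $(-km/y,1)$, and its negative part is divided into $k$ blocks of length $m/y$. Let $Q$ spread mass $m$ uniformly on the negative part and mass $1-m$ uniformly on $[0,1)$. Let $s_0=\one_{[0,1)}$, and let $s_i$ equal $s_0$ except that it takes the value $y$ on block $i$. Each of these rules has divergence at most $-\log(1-m)+m\log k\le2m+2m\log(2+\lambda)\le\ep$, and has $\E^*[(1-s)/s]\le m(1-y)/y=\nu$.

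For $t\in(\alpha-(1-\alpha)m,\alpha)$, the ideal test rejects under $s_0$ and accepts under $s_1,\dots,s_k$. Given $T=t$, the executions of $\psi$ under $s_0$ and $s_i$ can be coupled to agree until a call in block $i$ succeeds. Averaged over $i$, this has probability at most $Ny/k\le1/2$. The interval has length at least $m/2$, and $p^*\ge2/3$ on it. Hence $\cR(\psi,s_0)+k^{-1}\sum_{i\ge1}\cR(\psi,s_i)\ge m/6\gtrsim r_1$.

\emph{Small holes.} If $\ep>\alpha$, then $r_2\le\min(\alpha,\ep/\sqrt N)\lesssim r_1$, and the previous construction suffices. So let $0<\ep\le\alpha$, and let $P=Q$ be uniform on $(0,1)$. Put
\[
x_0=\frac\ep{4\alpha},\qquad\delta=\tfrac12\min\big(x_0,\sqrt{x_0/N}\big),\qquad x_1=x_0-\delta .
\]
Divide $(0,\alpha)$ into $k$ equal cells. Under prior $i\in\{0,1\}$, set $s=0$ on each cell independently with probability $x_i$, and $s=1$ elsewhere. If $\Lambda$ is the length removed, the divergence is $-\log(1-\Lambda)\le2\Lambda$, and the ideal threshold is $\alpha+(1-\alpha)\Lambda$. As $k\to\infty$, $\Lambda\to\alpha x_i$ in probability. So $s\in\cS(\ep,0)$ with probability tending to one, and the two limiting thresholds are at least $\alpha\delta/2$ apart.

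Between these thresholds $p^*\ge1$. For $t$ there, the test sees at most $N$ cell indicators, and each new one is an independent Bernoulli$(x_i)$ variable. The divergence between the two sequences is at most $N\delta^2/(x_0(1-x_0))\le1/3$, so their total variation distance is at most $1/2$. The two average risks thus sum to at least $\alpha\delta/4-o(1)$, and $\alpha\delta\gtrsim r_2$.

\emph{Random selection.} Let $\nu>0$, $x=\alpha/(\alpha+\nu)$ and $\eta_0=r_3/(2\alpha)\le1/2$. The space is $(-\alpha/x,1-\alpha)$, with negative part $B$. Let $s_\eta=(1+\eta)x$ on $B$ and $s_\eta=1$ elsewhere, and let $Q$ be the selective law under $s_0$. Then $s_0\in\cS(0,\nu)$, and its ideal test rejects exactly on $B$. Also $x':=(1+\eta_0)x<1$, and $s_{\eta_0}\in\cS(\alpha\eta_0^2,\nu)$ by the $\chi^2$ bound on the divergence.

Calls outside $B$ always succeed. We may answer the $i$th call in $B$ by $\zeta_i$, where $\zeta_0,\dots,\zeta_N$ are independent Bernoulli$((1+\eta)x)$ variables. Let $\psi(t,\zeta)$ be the rejection probability given $T=t$ and $\zeta_1,\dots,\zeta_N$. Note that
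\begin{equation}\label{eq:info}
N\,\kl{\mathrm{Ber}(x')}{\mathrm{Ber}(x)}\le N\eta_0^2\alpha/\nu\le1/4 .
\end{equation}

(a) Put
\[
X=\zeta_0\int_B(1-\psi(t,\zeta))\,dt-\int_{B^c}\psi(t,\zeta)\,dt .
\]
At $\eta=0$ we have $\cR(\psi,s_0)\ge\E|X|$. Exactness under $s_\eta$ says that $\E_\eta X=\alpha(1-\alpha)\eta$ whenever $0<(1+\eta)x<1$. The mean $\bar\zeta$ of $\zeta_0,\dots,\zeta_N$ is complete and sufficient, so $\E[X\mid\bar\zeta]=\alpha(1-\alpha)(\bar\zeta/x-1)$. By Jensen's inequality and Appendix~\ref{app},
\[
\cR(\psi,s_0)\ge\frac\alpha4\min\Big\{\frac\nu{\alpha+\nu},\sqrt{\frac\nu{\alpha(N+1)}}\Big\}\gtrsim r_3 .
\]

(b) Here $\alpha\eta_0^2\le\nu/(4N)\le\ep$, so $s_{\eta_0}\in\cS(\ep,\nu)$. Its ideal test accepts on a fraction $(1-\alpha)\eta_0/(1+\eta_0)\ge\eta_0/3$ of $B$. That set has probability at least $\alpha\eta_0/3$ under both selective laws. By \eqref{eq:info} and Pinsker's inequality, the risks at $s_0$ and $s_{\eta_0}$ sum to at least $\alpha\eta_0/6$.

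(c) Let $f(\eta)$ be the probability of accepting under $s_\eta$, given $T\in B$. Since $P^*(B)=\alpha(1+\eta)/(1+\alpha\eta)$, validity gives $f(\eta)\ge\eta/3$ for $0\le\eta\le\eta_0$. Moreover,
\[
\cR(\psi,s_0)\ge\alpha f(0),\qquad\cR(\psi,s_{\eta_0})\ge\alpha f(\eta_0)-\alpha\eta_0 .
\]
As $r(\alpha,\alpha\eta_0^2,\nu,N)\lesssim\alpha\eta_0$, the assumed risk bound yields $f(\eta_0)\lesssim K\eta_0$.

Let $u=1/(2\log(eK))$ and $z=x^{1-u}x'^u+(1-x)^{1-u}(1-x')^u$, and define $\eta$ by $(1+\eta)x=x^{1-u}x'^u/z$. Then $\eta\le\eta_0$. Since $z\le1$, we have $\eta\ge(1+\eta_0)^u-1\ge2u\eta_0/3$. Jensen's inequality and \eqref{eq:info} give $z^N\ge e^{-1/4}$. Now $f$ is the expectation of a fixed nonnegative function of $\zeta_1,\dots,\zeta_N$, so H\"older's inequality gives
\[
\tfrac29u\eta_0\le f(\eta)\le z^{-N}f(0)^{1-u}f(\eta_0)^u\lesssim f(0)^{1-u}\eta_0^u .
\]
Thus $f(0)\gtrsim u^{1/(1-u)}\eta_0\gtrsim u\eta_0$, which proves (c).
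\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Small reselection probabilities}

If $s>0$ everywhere, as under Gaussian randomization, then $\E^*[(1-s)/s]=1/\kappa-1$ is large when selection is rare. The same test then benefits from ignoring the region where $s$ is small. \citet{heliu} use a similar localization for their sampler.

\begin{proposition}
If $\alpha\le1/2$ and $\kl{P^*}Q\le\ep$, then for every $\delta\in(0,1]$,
\[
\cR(\hat\psi,s)\lesssim\ep+P^*(s(T)<\delta)+\sqrt{\alpha/(\delta N)} .
\]
\end{proposition}
\begin{proof}
Let $E=\{s\ge\delta\}$ and $\eta=P^*(E^c)$. We may assume $\eta\le1/2$. By \eqref{eq:kl}, $\int_E\rho\log\rho\,dQ\le\ep+Q(E^c)\lesssim\ep+\eta$. Hence $s'=s\one_E$ lies in $\cS(\ep',1/\delta)$ for some $\ep'\lesssim\ep+\eta$. The selective laws of $s$ and $s'$ are at total variation distance $\eta$. Their ideal tests are nested, so they differ with probability at most $\eta$ under either law. The design does not depend on $s$, so Lemma~\ref{lem:design} gives $\Delta(E)\le\cR(\hat\psi,s')+2\eta$. Also $\Delta(E^c)\le2\eta$. Finally, apply Theorem~\ref{thm:main} to $s'$ and use $r(\alpha,\ep',\nu',N)\lesssim\ep'+\sqrt{\alpha\nu'/N}$.
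\end{proof}

\subsection{Avoiding integrals or conditional simulation}

The design involves quantiles under $Q$ and $H$. These can be replaced by finite sums without losing exactness. Draw $B-1$ points from the flow, which needs no calls, and insert $T$ at a uniformly random position to obtain a pool $X_1,\dots,X_B$. Let $X_{(k)}$ be the point with the $k$th smallest value of $V$. Define a new problem on $(0,B)$ by
\[
V'(t)=t,\qquad q'=1/B,\qquad p'\propto\ell(X_{(k)})\ \text{ and }\ s'=s(X_{(k)})\ \text{ on }(k-1,k).
\]
Draw $T'$ uniformly from the unit interval corresponding to $T$, and let $\hat\psi_B$ be the test of Section~\ref{sec:tests} applied to $T'$ in this problem.

\begin{proposition}
Let $\alpha\le1/2$. For every $B$, the test $\hat\psi_B$ is exact and makes at most $N$ calls. If $s\in\cS(\ep,\nu)$, then $\limsup_{B\to\infty}\cR(\hat\psi_B,s)\le3C\,r(\alpha,\ep,\nu,N)$.
\end{proposition}
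\begin{proof}
The position $i$ of $T$ and the pool have joint density $\rho(X_i)$ with respect to $\mathrm{Unif}\otimes Q^B$. Given the pool, $T'$ therefore has density proportional to $s'p'$, and Theorem~\ref{thm:main} applies conditionally. This gives exactness.

The random parameters of the new problem satisfy $\E^*\ep'\le\ep$, by the chain rule, and $\E^*\nu'\le\nu$. The rate $r$ is nondecreasing in $\ep$ and $\nu$, and multiplying both by $x\ge1$ multiplies it by at most $x$. Hence $r(\alpha,\ep',\nu',N)\le(1+\ep'/\ep+\nu'/\nu)\,r(\alpha,\ep,\nu,N)$, which has mean at most $3r$.

As in Lemma~\ref{lem:design}, the ideal test of the new problem differs from $\phi^*(T)$ with probability $\E_{Q^B}|B^{-1}\sum_i\rho(X_i)(\phi^*(X_i)-\alpha)|$. This tends to zero by the $L^1$ law of large numbers.
\end{proof}

\begin{rmk}[Unconditional simulators]
Suppose instead that datasets can be simulated only unconditionally. Replace each $\mu_j$ of Section~\ref{sec:tests} by the density proportional to $\min(\mu_j,bp)$. A dataset whose statistic has this density can be obtained by rejection sampling on $T(D)$, without running the selection algorithm. The test is exact for every $b$ by Lemma~\ref{lem:design}. As $b\to\infty$, its risk converges to that of $\hat\psi$, by Scheff\'e's lemma and bounded convergence.
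\end{rmk}

\section{Concluding remarks}\label{sec:conc}

Once the selection algorithm can be run one more time, the error of a learned transport map need only affect power, and \eqref{eq:rate} gives the optimal order of the resulting disagreement with the ideal test. Under deterministic selection with $\ep\le\alpha$, the first call brings the risk to order $\ep$. Further calls can improve the worst case only by a logarithmic factor, so larger gains require a better flow or knowledge of the selection event.

Our tests are randomized, we have not optimized constants, and we report no numerical experiments. The lower bounds concern a fixed budget of calls; a budget imposed only in expectation may allow faster rates. We do not claim that the accuracy bound for single-batch intervals is sharp. Nor have we found the minimax risk of conservative tests tuned to a known $\ep<\nu/N$, although the proof of Theorem~\ref{thm:lower}(c), with the trivial bound $f(\eta_0)\le1$, shows that they can gain at most a logarithmic factor.

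\appendix
\section{A binomial inequality}\label{app}

If $\bar\zeta$ is the mean of $n$ independent Bernoulli$(x)$ variables with $0<x<1$, then
\[
\E|\bar\zeta-x|\ge\tfrac12\min\big\{x(1-x),\sqrt{x(1-x)/n}\big\}.
\]
Indeed, $X=n(\bar\zeta-x)$ has variance $b=nx(1-x)$ and $\E X^4\le b+3b^2$. H\"older's inequality gives $\E|X|\ge b^{3/2}/(\E X^4)^{1/2}\ge b/\sqrt{1+3b}\ge\frac12\min(b,\sqrt b)$.

\end{document}
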